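\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\card}{card}

\title{Cascades, multiplicities and minimal degrees in quantum products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum cohomology, flag varieties, curve neighborhoods, cascade of orthogonal roots}
\subjclass[2020]{Primary 14N35; Secondary 14M15, 17B22}

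\begin{document}

\begin{abstract}
Consider a flag variety $X=G/P$ of a complex simple algebraic group, and the set $\Pi_P$ of degrees which are minimal in some quantum product of two Schubert classes of $X$. B\"arligea showed that $\Pi_P$ has a greatest element, the degree of Kostant's cascade. We determine the whole of $\Pi_P$, for every $G$ and $P$: its elements correspond bijectively to explicit sets of orthogonal roots. A truncated form of Kostant's construction finds the greatest element of $\Pi_P$ below any prescribed degree. In the classical types we describe $\Pi_P$ by inequalities and a parity condition. We also prove a formula, valid in all types, for the minimal degree in an arbitrary product of two Schubert classes: its coefficients are the multiplicities of translated Schubert divisors along a Schubert variety.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simply connected simple algebraic group over $\mathbb{C}$ with Lie algebra $\mathfrak g$. We fix a maximal torus, a Borel subgroup and a parabolic subgroup
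$$
T\subseteq B\subseteq P\subseteq G\,,
$$
and we study the flag variety $X=G/P$. Subsections~\ref{subsec:roots}--\ref{subsec:quantum} contain standard notation. The results, and the earlier work which they extend, are described in Subsection~\ref{subsec:summary}.

\subsection{Root system and Weyl group}
\label{subsec:roots}

We write $R\supseteq R^+\supseteq\Delta$ for the roots, the positive roots and the simple roots, and $\leq$ for the usual partial order on $R$. The Weyl group $W$ has length function $\ell$, Bruhat order $\preceq$ and longest element $w_o$. For $w\in W$ we put $w^*=w_ow$ and choose a representative $\dot w\in G$. A subset $J\subseteq\Delta$ generates the subgroup $W_J$. The simple roots, positive roots and Weyl group of the Levi factor of $P$ are $\Delta_P$, $R_P^+$ and $W_P$. Coroots are formed with a $W$-invariant scalar product $(-,-)$. The fundamental weights are $\omega_\beta$, and $\rho$ is their sum.

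\begin{notation}
For $\alpha\in R^+$, let $\Delta(\alpha)\subseteq\Delta$ be the support of $\alpha$. It is connected in the Dynkin diagram. We set
$$
R(\alpha)=R\cap\mathbb{Z}\Delta(\alpha)\quad\text{and}\quad\Delta_\alpha^\circ=\{\beta\in\Delta\mid(\alpha,\beta)=0\}\,.
$$
We call $\alpha$ \emph{locally long} if no root of $R(\alpha)$ is longer than $\alpha$. In the simply laced types every positive root is locally long.
\end{notation}

\subsection{Schubert varieties and degrees}

Let $B^-$ be the Borel subgroup opposite to $B$. For $w\in W$, the closures of the $B$-orbit and of the $B^-$-orbit of $x(w)=\dot wP$ are denoted by $X_w$ and $Y_w$. We put $\sigma_w=[Y_w]=[X_{w^*}]$ and $\pt=\sigma_{w_o}$.

We identify $H_2(X,\mathbb{Z})$ with $\mathbb{Z}\Delta^\vee/\mathbb{Z}\Delta_P^\vee$. A \emph{degree} is a class $d$ whose coefficients $d_\beta=(\omega_\beta,d)$, $\beta\in\Delta\setminus\Delta_P$, are non-negative. Degrees are compared coefficient by coefficient. The letters $b$ and $e$ stand for degrees of $G/B$. For such a degree, $e_P$ is its image in $H_2(X,\mathbb{Z})$, and
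$$
|e|=(\rho,e)\,,\qquad\Delta(e)=\{\beta\in\Delta\mid e_\beta>0\}\,.
$$
For $\alpha\in R^+$ we abbreviate $d(\alpha)=(\alpha^\vee)_P$.

\subsection{Quantum cohomology and chains}
\label{subsec:quantum}

Let $\star$ be the product in the small quantum cohomology ring of $X$. A \emph{minimal degree} in a product is a minimal element among the degrees $d$ for which $q^d$ occurs in it.

A \emph{chain} joining $Y_u$ to $X_v$ is a sequence of $T$-fixed points which starts in $Y_u$, ends in $X_v$, and in which every step leads from some $x(y)$ to $x(ys_\alpha)$ with $\alpha\in R^+$. Such a step has degree $d(\alpha)$. The degree of the chain is the sum over its steps.

\begin{thm}[{\cite[Theorem~9.1]{FW}}]
\label{thm:FW}
The minimal degrees in $\sigma_u\star\sigma_v$ are the minimal elements among the degrees of chains joining $Y_u$ to $X_{v^*}$.
\end{thm}

\subsection{Summary of results}
\label{subsec:summary}

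The product $\sigma_u\star\sigma_v$ has only one minimal degree, which we denote by $\delta_P(u,v)$. This is due to Postnikov \cite{Pos} for $P=B$ and to Buch, Chung, Li and Mihalcea \cite{BCLM} in general. We are interested in the function $\delta_P$ and in its set of values
$$
\Pi_P=\{\delta_P(u,v)\mid u,v\in W\}\,.
$$
Let $\mathcal{B}_R$ be Kostant's cascade of orthogonal roots \cite{Kos}. The main theorem of B\"arligea \cite[Theorem~10.5 and Corollary~7.12]{Bar} states that
\begin{equation}
\label{eq:box}
\Pi_P\subseteq\{d\mid 0\leq d\leq d_X\}\,,\quad\text{where}\quad d_X=\delta_P(w_o,w_o)=\sum_{\alpha\in\mathcal{B}_R}d(\alpha)\,.
\end{equation}
The inclusion is an equality for maximal $P$, but not in general \cite[Example~10.14]{Bar}. We replace it by an exact description.

\begin{defn}
\label{def:cascade}
A \emph{cascade} is a set $\cC$ of locally long positive roots such that any two distinct members $\alpha,\alpha'$ satisfy
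$$
\Delta(\alpha')\subseteq\Delta_\alpha^\circ\quad\text{or}\quad\Delta(\alpha)\subseteq\Delta_{\alpha'}^\circ\,.
$$
It is a \emph{$P$-cascade} if for every $\beta\in\Delta_P$ there is a member $\alpha$ with $(\alpha,\beta)>0$. We put $d(\cC)=\sum_{\alpha\in\cC}d(\alpha)$.
\end{defn}

\begin{thm}[Theorem~\ref{thm:main}]
\label{thm:intro_main}
The map $\cC\mapsto d(\cC)$ is a bijection from the set of $P$-cascades onto $\Pi_P$.

Given any degree $d$, lift it to a degree $b$ of $G/B$ whose coefficients on $\Delta_P$ are sufficiently large. As long as $b\neq0$, select a root $\alpha\in R^+$ which is maximal subject to $\alpha^\vee\leq b$, subtract $\alpha^\vee$ from $b$, and erase the coefficients outside $\Delta_\alpha^\circ$. The selected roots form a $P$-cascade, and its degree is the greatest element of $\{d'\in\Pi_P\mid d'\leq d\}$.
\end{thm}

If all coefficients of $d$ are large, the procedure is Kostant's construction of $\mathcal{B}_R$, and we recover \eqref{eq:box}. In general, it decides in at most $\card(\Delta)$ rounds whether $d$ belongs to $\Pi_P$. The difference between the two sides of \eqref{eq:box} turns out to be large. For $G/B$ of type $\mathsf{E}_8$, exactly $4474$ of the $18\,243\,225$ degrees allowed by \eqref{eq:box} are minimal degrees (Example~\ref{ex:count}). For the classical groups and arbitrary $P$, we translate the theorem into conditions on the coefficients of $d$ (Theorem~\ref{thm:classical}).

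\begin{rem}
The closest earlier results are B\"arligea's. He proved orthogonality relations for the greedy decomposition of a minimal degree \cite[Section~8]{Bar}. In \cite{Bar2,Bar3} he used them to attach a lifting to $G/B$ and a \emph{generalized cascade} to each degree which is already known to lie in $\Pi_P$. In substance, this is the assertion that a minimal degree comes from a cascade. In the other direction, he treated the subsets of $\mathcal{B}_R$ \cite[Theorem~7.14]{Bar} and the sets of $P$-cosmall roots with totally disjoint supports \cite{Bar2}. Theorem~\ref{thm:intro_main} supplies the full converse, a parametrization for every $P$ which refers to the root system alone, and the procedure for an arbitrary bound $d$.
\end{rem}

Our second result concerns the individual degrees $\delta_P(u,v)$. Their coefficients are minimal degrees for the maximal parabolic subgroups containing $P$ \cite{BCLM}. Combinatorial formulas are known in type $\mathsf{A}$ \cite{GGG,Shi} and for the isotropic Grassmannians of types $\mathsf{B}$ and $\mathsf{C}$ \cite{SW}. The following formula is geometric rather than combinatorial, and holds in all types. In it, $\mult_Z(D)$ is the multiplicity of a divisor $D$ at a general point of $Z$.

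\begin{thm}[Theorem~\ref{thm:mult}]
\label{thm:intro_mult}
For all $u,v\in W$ we have
$$
\delta_P(u,v)=\sum_{\beta\in\Delta\setminus\Delta_P}\mult_{X_{v^*}}\left(\dot uY_{s_\beta}\right)d(\beta)\,.
$$
\end{thm}

The proof does not assume the uniqueness of the minimal degree, and so gives a new derivation of it. Neither Theorem~\ref{thm:intro_main} nor Theorem~\ref{thm:intro_mult} requires a case by case verification. Finally, Example~\ref{ex:nine} shows that the analogue of \eqref{eq:box} for an arbitrary number of factors is false.

\section{The distance function in terms of multiplicities}
\label{sec:mult}

This section proves Theorem~\ref{thm:intro_mult}. We first bound the degree of every chain from below by an order of vanishing. We then read off a chain which attains the bound from the Newton polytope of a general arc.

\begin{notation}
For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible $G$-module with highest weight vector $\xi_\lambda$. For $g\in G$, let $f_\lambda(g)$ be the coefficient of $\xi_\lambda$ in the weight decomposition of $g\xi_\lambda$. For $u,v\in W$ we define
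$$
m_\lambda(u,v)=\min_{g\in B\dot v}\ord_{\dot u^{-1}g}(f_\lambda)\quad\text{and}\quad m(u,v)=\sum_{\beta\in\Delta}m_{\omega_\beta}(u,v)\,\beta^\vee\,,
$$
where $\ord$ is the order of vanishing at a point of $G$.
\end{notation}

The function $f_\lambda$ is an eigenfunction for $B^-$ on the left and for $B$ on the right, and $f_{\lambda+\mu}=f_\lambda f_\mu$. The minimum above is attained on a dense open subset of the irreducible variety $B\dot v$. Hence it is additive in $\lambda$, that is,
\begin{equation}
\label{eq:additive}
m_\lambda(u,v)=(\lambda,m(u,v))\,.
\end{equation}
For $\beta\in\Delta\setminus\Delta_P$, the divisor of $f_{\omega_\beta}$ is the pullback of $Y_{s_\beta}$ under the smooth morphism $G\to X$. Therefore
\begin{equation}
\label{eq:divisor}
m_{\omega_\beta}(u,v)=\mult_{X_v}\left(\dot uY_{s_\beta}\right)\,.
\end{equation}

\begin{lem}
\label{lem:pbw}
Let $U_k(\mathfrak g)$ be the span of the products of at most $k$ elements of $\mathfrak g$ in the enveloping algebra. Let $F_0\subseteq V_\lambda$ be the span of $B\dot v\xi_\lambda$, and let $F_k=U_k(\mathfrak g)F_0$. Then $m_\lambda(u,v)$ is the least $k$ such that $\dot u\xi_\lambda\in F_k$.
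\end{lem}

\begin{proof}
Let $p$ be the linear form on $V_\lambda$ which extracts the coefficient of $\dot u\xi_\lambda$, so that $f_\lambda(\dot u^{-1}g)=p(g\xi_\lambda)$. Differentiating along right invariant vector fields, we see that this function has order greater than $k$ at $g$ if and only if $p$ vanishes on $U_k(\mathfrak g)g\xi_\lambda$. So $m_\lambda(u,v)\leq k$ if and only if $p(F_k)\neq0$. The space $F_k$ is $B$-stable, hence a sum of weight spaces, and the weight $u\lambda$ has multiplicity one. Thus $p(F_k)\neq0$ means that $\dot u\xi_\lambda\in F_k$.
\end{proof}

\begin{lem}
\label{lem:lower}
The degree $d$ of any chain joining $Y_u$ to $X_v$ satisfies $d\geq m(u,v)_P$.
\end{lem}

\begin{proof}
Fix $\beta\in\Delta\setminus\Delta_P$ and take $\lambda=\omega_\beta$ in Lemma~\ref{lem:pbw}. Let $Z_k$ be the preimage of $\mathbb{P}(F_k)$ under $X\to\mathbb{P}(V_\lambda)$. It is closed and $B$-stable, and $X_v\subseteq Z_0$.

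Let $y\in W$, $\alpha\in R^+$ and $c=(\lambda,\alpha^\vee)$. The vectors $\dot y\xi_\lambda$ and $\dot y\dot s_\alpha\xi_\lambda$ are the two ends of an $\mathfrak{sl}_2$-string. Up to scalars, each arises from the other by applying the $c$th power of a root vector. So if one of $x(y)$, $x(ys_\alpha)$ lies in $Z_k$, the other lies in $Z_{k+c}$. Running through the chain backwards, we find that its first point lies in $Z_{d_\beta}$. This point is a $T$-fixed point of $Y_u$, so the closure of its $B$-orbit contains $x(u)$. Hence $x(u)\in Z_{d_\beta}$, and $m_\lambda(u,v)\leq d_\beta$.
\end{proof}

\begin{prop}
\label{prop:newton}
For all $u,v\in W$ there are $\alpha_1,\ldots,\alpha_r\in R^+$ such that
$$
us_{\alpha_1}\cdots s_{\alpha_r}\preceq v\quad\text{and}\quad\alpha_1^\vee+\cdots+\alpha_r^\vee=m(u,v)\,.
$$
\end{prop}

\begin{proof}
We regard $G/B$ as a closed subvariety of $\mathbb{P}(V_\rho)$. Put $k=m_\rho(u,v)$ and choose $g\in B\dot v$ at which this minimum is attained. Let $\mathfrak n^-$ be the sum of the negative root spaces. The map $n\mapsto g\exp(n)B$ is a chart of $G/B$ defined on $\mathfrak n^-$. Hence, for a general $n\in\mathfrak n^-$, the polynomial $f_\rho(\dot u^{-1}g\exp(tn))$ has order exactly $k$ at $t=0$. Fix such an $n$ and expand
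$$
\eta(t)=g\exp(tn)\xi_\rho=\sum_{\mu,j}\eta_{\mu,j}\,t^j\,,
$$
where $\eta_{\mu,j}$ has weight $\mu$. Let $S$ be the finite set of pairs $(\mu,j)$ with $\eta_{\mu,j}\neq0$, and let $Q$ be its convex hull. We call $j$ the height of $(\mu,j)$.

\emph{First step: the faces of $Q$.} For a face $F$, let $\eta_F$ be the sum of the $\eta_{\mu,j}$ with $(\mu,j)\in F$. We only use faces on which the projection $(\mu,j)\mapsto\mu$ is injective, so that $\eta_F\neq0$. Choose a cocharacter $\chi$ of $T$ and an integer $a$ such that $\langle\mu,\chi\rangle+aj$ takes its minimum $c$ on $Q$ precisely along $F$. Then
$$
\eta_F=\lim_{\tau\to0}\tau^{-c}\chi(\tau)\eta(\tau^a)\,,
$$
and so $[\eta_F]\in G/B$. If $F$ is a vertex, this point is fixed by $T$. Thus every vertex has the form $(y\rho,j)$ for a unique $y\in W$, which we call its label.

Now let $F$ be an edge whose ends have different labels. Then the $T$-orbit of $[\eta_F]$ is one-dimensional. By the description of the $T$-invariant curves in $G/B$ (see \cite[Section~4]{FW}), the vector $\eta_F$ is proportional to $\dot y\exp(n')\xi_\rho$ for some $y\in W$, $\alpha\in R^+$ and $0\neq n'\in\mathfrak g_{-\alpha}$. The weights occurring in this vector are exactly $y(\rho-i\alpha)$ for $0\leq i\leq|\alpha^\vee|$. So the ends of $F$ are labeled $y$ and $ys_\alpha$, and $F$ contains $|\alpha^\vee|+1$ points of $S$. These points have integral heights. Consequently, if the heights of the two ends differ, they differ by at least $|\alpha^\vee|$.

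\emph{Second step: a descending path.} The weight $u\rho$ is a vertex of the convex hull of the weights of $V_\rho$, and $k$ is the least $j$ with $(u\rho,j)\in S$. Hence $(u\rho,k)$ is a vertex of $Q$. The least height on $Q$ is $0$. From a vertex of a polytope which does not minimize a linear function, there is an edge along which the function strictly decreases. We can therefore walk along edges, with strictly decreasing height, from $(u\rho,k)$ to a vertex $(y\rho,0)$. The weight $y\rho$ is a vertex of the convex hull of the weights occurring in $\eta(0)=g\xi_\rho$. So $\dot yB$ lies in the closure of the $T$-orbit of $gB$, and $y\preceq v$.

By the first step, the labels along the path give $y=us_{\alpha_1}\cdots s_{\alpha_r}$, where $e=\sum_i\alpha_i^\vee$ satisfies $|e|\leq k$. By \eqref{eq:additive} we have $k=|m(u,v)|$. Lemma~\ref{lem:lower} for $G/B$ gives $e\geq m(u,v)$. Hence $e=m(u,v)$.
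\end{proof}

\begin{thm}
\label{thm:mult}
For all $u,v\in W$, the only minimal degree in $\sigma_u\star\sigma_v$ is
$$
\delta_P(u,v)=m(u,v^*)_P=\sum_{\beta\in\Delta\setminus\Delta_P}\mult_{X_{v^*}}\left(\dot uY_{s_\beta}\right)d(\beta)\,.
$$
\end{thm}

\begin{proof}
Proposition~\ref{prop:newton} yields a chain of degree $m(u,v^*)_P$ joining $Y_u$ to $X_{v^*}$. By Lemma~\ref{lem:lower}, every other such chain has at least this degree. Now apply Theorem~\ref{thm:FW} and \eqref{eq:divisor}.
\end{proof}

We call $\delta(w)=\delta_B(w,w_o)=m(w,1)$ the \emph{distance function}. By the theorem, $\delta_P(w,w_o)=\delta(w)_P$. The following properties are known in substance (compare \cite[Sections~4--6]{Bar}). We derive them in the form which we need.

\begin{cor}
\label{cor:delta}
Let $w\in W$ and $J\subseteq\Delta$.
\begin{enumerate}
\item
\label{item:factor}
Every factorization $w=s_{\alpha_1}\cdots s_{\alpha_r}$ with $\alpha_i\in R^+$ satisfies $\sum_i\alpha_i^\vee\geq\delta(w)$, and equality holds for at least one of them.
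\item
\label{item:support}
We have $\Delta(\delta(w))\subseteq J$ if and only if $w\in W_J$.
\item
\label{item:pi}
We have $\Pi_P=\{\delta(y)_P\mid y\in W\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Item~\eqref{item:factor} is the case $v=1$ of Lemma~\ref{lem:lower} and Proposition~\ref{prop:newton}. It implies Item~\eqref{item:support}. For Item~\eqref{item:pi}, let $u,v\in W$ and take a general $g\in B\dot v$. We have $\dot u^{-1}g\in B^-\dot y^{-1}B$ for some $y\in W$. The order of each $f_\lambda$ is constant on this double coset, so $m(u,v)=m(y,1)=\delta(y)$.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:pbw}, the number $(\lambda,\delta(w))$ is the degree of the extremal vector $\dot w\xi_\lambda$ in the Poincar\'e--Birkhoff--Witt filtration of $V_\lambda$. Cherednik and Feigin \cite{CF} studied these degrees and their additivity in $\lambda$. In the classical types and in type $\mathsf{G}_2$, they matched them with exponents in nonsymmetric Macdonald polynomials. For $w=w_o$, see also \cite{BBDF,Kos2}. A related appearance of minimal degrees as generic valuations is Mili\'cevi\'c's formula for maximal Newton points \cite{Mil}.
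\end{rem}

\section{Curve neighborhoods and maximal roots}
\label{sec:nbhd}

In this section we recall the recursion of Buch and Mihalcea for the curve neighborhoods of a point. We then remove from it all factors which have no effect.

The \emph{Hecke product} is the associative product on $W$ for which $w\cdot s_\beta$ is the longer of $w$ and $ws_\beta$, for $\beta\in\Delta$. It is monotone for $\preceq$ in both factors, and $x\cdot y=xy$ whenever $\ell(xy)=\ell(x)+\ell(y)$ \cite[Section~3]{BM}. The \emph{curve neighborhood} $\Gamma_d(X_1)$ is the union of the images of all genus zero stable maps of degree $d$ passing through $x(1)$.

\begin{defn}[{\cite[Section~4]{BM}}]
A \emph{maximal root} of a degree $b$ of $G/B$ is a maximal element of $\{\alpha\in R^+\mid\alpha^\vee\leq b\}$. A \emph{greedy decomposition} of $b$ is a sequence $(\alpha_1,\ldots,\alpha_r)$ with $\sum_i\alpha_i^\vee=b$ in which each $\alpha_i$ is a maximal root of $\alpha_i^\vee+\cdots+\alpha_r^\vee$.
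\end{defn}

\begin{thm}[{\cite[Section~4 and Theorem~5.1]{BM}}]
\label{thm:BM}
The greedy decomposition of $b$ is unique up to the order of its entries. In $G/B$, the curve neighborhood $\Gamma_b(X_1)$ is a Schubert variety $X_{z_b}$. We have $z_0=1$, and $z_b=s_\alpha\cdot z_{b-\alpha^\vee}$ for every maximal root $\alpha$ of $b$.
\end{thm}

A genus zero stable map of degree $d$ joins $Y_w$ to $x(1)$ if and only if $d\geq\delta_P(w,w_o)$ \cite[Section~2.3]{BCLM}. As $\Gamma_d(X_1)$ is closed and $B$-stable, this gives
\begin{equation}
\label{eq:galois}
X_w\subseteq\Gamma_d(X_1)\iff\delta(w)_P\leq d\,,\qquad\text{in particular}\qquad w\preceq z_b\iff\delta(w)\leq b\,.
\end{equation}
It follows that the maps $w\mapsto\delta(w)$ and $b\mapsto z_b$ are monotone, and that $\delta(z_b)\leq b$.

Much of the next lemma can be extracted from \cite[Sections~4 and~6]{BM}. We give a direct proof.

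\begin{lem}
\label{lem:maximal}
Let $\alpha\in R^+$ and $\alpha^\vee\leq b$. Then $\alpha$ is a maximal root of $b$ if and only if $\alpha$ is locally long and $(\alpha,\beta)\geq0$ for all $\beta\in\Delta(b-\alpha^\vee)$.
\end{lem}

\begin{proof}
Suppose that $(\alpha,\beta)<0$ for some $\beta\in\Delta(b-\alpha^\vee)$. Then $(\beta,\alpha^\vee)=-1$ or $(\alpha,\beta^\vee)=-1$. Accordingly, $s_\beta(\alpha)$ or $s_\alpha(\beta)$ is a root greater than $\alpha$ with coroot $\alpha^\vee+\beta^\vee\leq b$. So $\alpha$ is not maximal.

Suppose that $\alpha$ is not locally long. Then some $\beta\in\Delta(\alpha)$ is longer than $\alpha$. Since $s_\alpha$ moves $\omega_\beta$, the letter $s_\beta$ occurs in a reduced word for $s_\alpha$. Hence there is a positive root $\gamma$, conjugate to $\beta$, such that $\gamma'=-s_\alpha(\gamma)$ is positive. We have $(\alpha,\gamma^\vee)=1$ and $c=(\gamma,\alpha^\vee)\geq2$, whence
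$$
\gamma^\vee+\gamma'^\vee=\alpha^\vee\quad\text{and}\quad\gamma+\gamma'=c\alpha\,.
$$
Both $\gamma$ and $\gamma'$ have positive scalar product with $\alpha$, so $\gamma-\alpha$ and $\gamma'-\alpha$ are roots. Their sum is $(c-2)\alpha$, so one of them is positive. Again $\alpha$ is not maximal.

Conversely, assume both conditions, and suppose that $\gamma>\alpha$ is a root with $\gamma^\vee\leq b$. A simple root $\beta\notin\Delta(\alpha)$ adjacent to $\Delta(\alpha)$ has $(\alpha,\beta)<0$, and thus $b_\beta=0$. Since $\Delta(\gamma)$ is connected, we get $\gamma\in R(\alpha)$, and so $(\gamma,\gamma)\leq(\alpha,\alpha)$. The coefficient of $\beta^\vee$ in $\gamma^\vee$ is $(\beta,\beta)/(\gamma,\gamma)$ times the coefficient of $\beta$ in $\gamma$. Hence every simple root $\beta$ occurring in $\gamma-\alpha$ satisfies $(\alpha^\vee)_\beta<(\gamma^\vee)_\beta\leq b_\beta$. It follows that $(\alpha,\gamma-\alpha)\geq0$. This forces $(\gamma,\gamma)>(\alpha,\alpha)$, a contradiction.
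\end{proof}

\begin{notation}
For a maximal root $\alpha$ of $b$, we put
$
b^\alpha=\sum_{\beta\in\Delta_\alpha^\circ}(b-\alpha^\vee)_\beta\,\beta^\vee
$.
\end{notation}

The idea of absorbing simple reflections into $s_\alpha$ in the next proof comes from \cite[Theorem~8.1]{Bar}.

\begin{prop}
\label{prop:recursion}
If $\alpha$ is a maximal root of $b$, then $z_b$ is the ordinary product $s_\alpha z_{b^\alpha}$.
\end{prop}

\begin{proof}
Put $J=\Delta_\alpha^\circ$ and $z=z_{b-\alpha^\vee}$, and fix a reduced word for $z$. By Corollary~\ref{cor:delta}\eqref{item:support}, its letters $s_\beta$ have $\beta\in\Delta(b-\alpha^\vee)$. So $(\alpha,\beta)\geq0$ by Lemma~\ref{lem:maximal}. If $(\alpha,\beta)>0$, then $s_\alpha(\beta)<0$ and $s_\alpha\cdot s_\beta=s_\alpha$. If $\beta\in J$, then $s_\alpha\cdot s_\beta=s_\alpha s_\beta=s_\beta\cdot s_\alpha$. Moving $s_\alpha$ through the word and back, we obtain $s_\alpha\cdot z=s_\alpha\cdot y$, where $y\in W_J$ is the Hecke product of the letters belonging to $J$.

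Since $y\preceq z$, we have $\delta(y)\leq b-\alpha^\vee$. Since $y\in W_J$, we even have $\delta(y)\leq b^\alpha$. Thus $y\preceq z_{b^\alpha}\preceq z$, and therefore $z_b=s_\alpha\cdot z=s_\alpha\cdot z_{b^\alpha}$. Finally, $z_{b^\alpha}\in W_J$ by Corollary~\ref{cor:delta}\eqref{item:support}, and $s_\alpha$ is the shortest element of $s_\alpha W_J$ because it fixes $J$. So the lengths add, and the Hecke product is the ordinary product.
\end{proof}

\section{Cascades of orthogonal roots}
\label{sec:cascade}

In this section we work on $G/B$. We show that the degree of every cascade is a minimal degree, and that every degree singles out exactly one cascade.

\begin{notation}
The members of a cascade $\cC$ are pairwise orthogonal, so their reflections commute. We put
$$
w(\cC)=\prod_{\alpha\in\cC}s_\alpha\,,\quad e(\cC)=\sum_{\alpha\in\cC}\alpha^\vee\,,\quad A(\cC)=\{\beta\in\Delta\mid(\alpha,\beta)>0\text{ for some }\alpha\in\cC\}\,.
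$$
Thus $\cC$ is a $P$-cascade if and only if $\Delta_P\subseteq A(\cC)$. A \emph{top member} of $\cC$ is a member whose support is maximal under inclusion.
\end{notation}

\begin{fact}
\label{fact:top}
The supports of two distinct members of a cascade are either strictly nested or orthogonal to each other. If $\alpha$ is a top member, then all other members have their support in $\Delta_\alpha^\circ$.
\end{fact}

\begin{proof}
Let $\gamma,\gamma'\in R^+$ satisfy $\Delta(\gamma')\subseteq\Delta_\gamma^\circ$. The connected set $\Delta(\gamma')$ avoids the simple roots which lie outside $\Delta(\gamma)$ and are adjacent to it. It also differs from $\Delta(\gamma)$, because $(\gamma,\gamma)\neq0$. So it is a proper subset of $\Delta(\gamma)$, or it is orthogonal to $\Delta(\gamma)$. Both assertions follow.
\end{proof}

\begin{fact}
\label{fact:length}
For $\alpha\in R^+$ we have $\ell(s_\alpha)\leq2|\alpha^\vee|-1$, with equality if $\alpha$ is locally long.
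\end{fact}

\begin{proof}
This is well known. The $\ell(s_\alpha)$ roots $\gamma\in R^+$ with $s_\alpha(\gamma)<0$ lie in $R(\alpha)$ and add up to $\rho-s_\alpha(\rho)=|\alpha^\vee|\alpha$. So the positive integers $(\gamma,\alpha^\vee)$ add up to $2|\alpha^\vee|$. The root $\gamma=\alpha$ contributes $2$. If $\alpha$ is locally long, each of the others contributes $1$.
\end{proof}

The next proof compares length with reflection length. For $w_o$, such a comparison was used by Sadhukhan \cite{Sad}.

\begin{thm}
\label{thm:sufficient}
Every cascade $\cC$ satisfies
$$
\ell(w(\cC))=2|e(\cC)|-\card(\cC)\quad\text{and}\quad\delta(w(\cC))=e(\cC)\,.
$$
\end{thm}

\begin{proof}
We may assume $\cC\neq\emptyset$. Let $\alpha$ be a top member and $J=\Delta_\alpha^\circ$. By Fact~\ref{fact:top} we have $w(\cC\setminus\{\alpha\})\in W_J$, and $s_\alpha$ is the shortest element of $s_\alpha W_J$. So the lengths of these two elements add. The first formula follows by induction from Fact~\ref{fact:length}.

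Write $w=w(\cC)$. By Corollary~\ref{cor:delta}\eqref{item:factor}, we have $\delta(w)\leq e(\cC)$, and there is a factorization $w=s_{\gamma_1}\cdots s_{\gamma_r}$ with $\sum_i\gamma_i^\vee=\delta(w)$. The fixed space of $w$ has codimension $\card(\cC)$, so $r\geq\card(\cC)$. Fact~\ref{fact:length} now gives
$$
2|e(\cC)|-\card(\cC)=\ell(w)\leq\sum_{i=1}^r\ell(s_{\gamma_i})\leq2|\delta(w)|-r\leq2|\delta(w)|-\card(\cC)\,.
$$
Thus $|e(\cC)|\leq|\delta(w)|$, and $\delta(w)=e(\cC)$.
\end{proof}

\begin{defn}
A cascade $\cC$ \emph{fills} a degree $b$ of $G/B$ if
$$
e(\cC)\leq b\quad\text{and}\quad\Delta(b-e(\cC))\subseteq A(\cC)\,.
$$
\end{defn}

\begin{lem}
\label{lem:fill}
Let $b$ be a degree of $G/B$.
\begin{enumerate}
\item
\label{item:build}
If $\alpha$ is a maximal root of $b$ and the cascade $\cC'$ fills $b^\alpha$, then $\cC'\cup\{\alpha\}$ is a cascade which fills $b$.
\item
\label{item:strip}
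If $\cC$ fills $b$ and $\alpha$ is a top member of $\cC$, then $\alpha$ is a maximal root of $b$, and $\cC\setminus\{\alpha\}$ fills $b^\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Ad Item~\eqref{item:build}. The members of $\cC'$ have their support in $\Delta_\alpha^\circ$, and $\alpha$ is locally long by Lemma~\ref{lem:maximal}. So $\cC=\cC'\cup\{\alpha\}$ is a cascade, and $e(\cC)\leq b$. Let $\beta\in\Delta(b-e(\cC))$. By Lemma~\ref{lem:maximal} we have $(\alpha,\beta)\geq0$. If the inequality is strict, then $\beta\in A(\cC)$. Otherwise $\beta\in\Delta(b^\alpha-e(\cC'))\subseteq A(\cC')\subseteq A(\cC)$.

Ad Item~\eqref{item:strip}. Let $\beta\in\Delta$ satisfy $(\alpha,\beta)<0$. By Fact~\ref{fact:top}, it lies in the support of no other member. Hence no member has positive scalar product with $\beta$, and so $b_\beta=e(\cC)_\beta=(\alpha^\vee)_\beta$. By Lemma~\ref{lem:maximal}, the root $\alpha$ is a maximal root of $b$. Put $\cC'=\cC\setminus\{\alpha\}$. The difference $b^\alpha-e(\cC')$ vanishes outside $\Delta_\alpha^\circ$, and agrees with $b-e(\cC)$ on $\Delta_\alpha^\circ$. Since $A(\cC)\cap\Delta_\alpha^\circ\subseteq A(\cC')$, the cascade $\cC'$ fills $b^\alpha$.
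\end{proof}

\begin{thm}
\label{thm:fill}
Every degree $b$ of $G/B$ is filled by exactly one cascade $\cC(b)$. We have $\cC(0)=\emptyset$, and $\cC(b)=\{\alpha\}\cup\cC(b^\alpha)$ for every maximal root $\alpha$ of $b$. Moreover,
$$
z_b=w(\cC(b))\quad\text{and}\quad\delta(z_b)=e(\cC(b))\,.
$$
\end{thm}

\begin{proof}
The empty cascade fills $0$ and no other degree. Existence follows from Lemma~\ref{lem:fill}\eqref{item:build} by induction on $|b|$.

Let $\cC$ be any cascade which fills $b$. Lemma~\ref{lem:fill}\eqref{item:strip} and Proposition~\ref{prop:recursion} show, by induction on $\card(\cC)$, that $w(\cC)=z_b$. By Theorem~\ref{thm:sufficient}, the degree $e(\cC)=\delta(z_b)$ depends only on $b$.

It remains to recover $\cC$ from $e(\cC)$. Any cascade fills its own degree, so a top member of $\cC$ is a maximal root of $e(\cC)$. Removing top members one at a time, we arrange $\cC$ into a greedy decomposition of $e(\cC)$. By Theorem~\ref{thm:BM}, this determines $\cC$. The recursive formula now follows from Lemma~\ref{lem:fill}\eqref{item:build}.
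\end{proof}

\section{The set of all minimal degrees: proof of the main theorem}
\label{sec:main}

We now return to an arbitrary parabolic subgroup and prove Theorem~\ref{thm:intro_main}. Afterwards we describe the order on $\Pi_P$, work out the classical types, and close with examples.

\begin{notation}
Fix an integer $M$ which exceeds all coefficients of all the degrees $\delta(w)$, $w\in W$. For a degree $d$, let $\hat d$ be the degree of $G/B$ with coefficient $d_\beta$ for $\beta\notin\Delta_P$ and coefficient $M$ for $\beta\in\Delta_P$.
\end{notation}

\begin{thm}
\label{thm:main}
Let $d$ be a degree and let $\cC=\cC(\hat d)$.
\begin{enumerate}
\item
\label{item:greatest}
The set $\cC$ is a $P$-cascade, and $d(\cC)$ is the greatest element of $\{d'\in\Pi_P\mid d'\leq d\}$.
\item
\label{item:bijection}
The map $\cC'\mapsto d(\cC')$ is a bijection from the set of $P$-cascades onto $\Pi_P$. The degree $d(\cC')$ is the minimal degree in $\sigma_{w(\cC')}\star\pt$.
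\item
\label{item:nbhd}
We have $\Gamma_d(X_1)=X_{w(\cC)}$, and this variety has dimension $2|e(\cC)|-\card(\cC)-\card(R_P^+)$.
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:fill}, the cascade $\cC(\hat d)$ is the output of the procedure in Theorem~\ref{thm:intro_main}.

\begin{proof}
By Theorem~\ref{thm:sufficient}, every cascade $\cC'$ satisfies
\begin{equation}
\label{eq:inpi}
d(\cC')=\delta(w(\cC'))_P=\delta_P(w(\cC'),w_o)\in\Pi_P\,.
\end{equation}
By the choice of $M$, by \eqref{eq:galois} and by Theorem~\ref{thm:fill}, every $w\in W$ satisfies
\begin{equation}
\label{eq:chain}
\delta(w)_P\leq d\iff\delta(w)\leq\hat d\iff w\preceq w(\cC)\,.
\end{equation}

Ad Item~\eqref{item:greatest}. The coefficients of $e(\cC)=\delta(w(\cC))$ are smaller than $M$. Since $\cC$ fills $\hat d$, we get $\Delta_P\subseteq A(\cC)$ and $d(\cC)\leq d$. Let $d'\in\Pi_P$ with $d'\leq d$. By Corollary~\ref{cor:delta}\eqref{item:pi}, we can write $d'=\delta(w)_P$. Then $w\preceq w(\cC)$ by \eqref{eq:chain}. Hence $\delta(w)\leq e(\cC)$ and $d'\leq d(\cC)$.

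Ad Item~\eqref{item:bijection}. The map takes values in $\Pi_P$ by \eqref{eq:inpi}, which also proves the last assertion. If $d\in\Pi_P$, then $d=d(\cC)$ by Item~\eqref{item:greatest}, so the map is surjective. If $\cC'$ is a $P$-cascade with $d(\cC')=d$, then $e(\cC')\leq\hat d$ and $\Delta(\hat d-e(\cC'))=\Delta_P\subseteq A(\cC')$. Thus $\cC'$ fills $\hat d$, and $\cC'=\cC$ by Theorem~\ref{thm:fill}. So the map is injective.

Ad Item~\eqref{item:nbhd}. The first claim follows from \eqref{eq:galois} and \eqref{eq:chain}. The left hand condition in \eqref{eq:chain} depends only on $wW_P$, so $w(\cC)$ is the longest element of its coset. The dimension is therefore $\ell(w(\cC))-\card(R_P^+)$, and we conclude by Theorem~\ref{thm:sufficient}.
\end{proof}

\begin{cor}
The set $\Pi_P$ is closed under coefficientwise maxima. If $\cC$ is a $P$-cascade, then the elements which cover $d(\cC)$ in $\Pi_P$ are exactly the degrees $d(\cC)+d(\beta)$ with $\beta\in\Delta\setminus A(\cC)$. In particular, $\Pi_P$ is a lattice, graded by the sum of the coefficients.
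\end{cor}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:main}\eqref{item:greatest} to the maximum of two elements of $\Pi_P$. Next, let $d\geq d(\cC)$ be a degree. By Theorem~\ref{thm:main}, the greatest element of $\Pi_P$ below $d$ equals $d(\cC)$ if and only if $\cC$ fills $\hat d$. This means that $d_\beta=d(\cC)_\beta$ for all $\beta\notin A(\cC)$. Hence $d(\cC)+d(\beta)\in\Pi_P$ for each $\beta\notin A(\cC)$, and every element of $\Pi_P$ strictly above $d(\cC)$ lies above one of these degrees.
\end{proof}

For $P=B$ we obtain the converse of \cite[Corollary~8.3]{Bar}.

\begin{cor}
A degree of $G/B$ belongs to $\Pi_B$ if and only if the entries of its greedy decomposition are pairwise orthogonal.
\end{cor}

\begin{proof}
We saw in the proof of Theorem~\ref{thm:fill} that a cascade can be ordered into a greedy decomposition of its degree. Conversely, let $(\alpha_1,\ldots,\alpha_r)$ be a greedy decomposition with pairwise orthogonal entries. By Lemma~\ref{lem:maximal}, the entries are locally long, and $(\alpha_i,\beta)\geq0$ for $i<j$ and $\beta\in\Delta(\alpha_j)$. As $(\alpha_i,\alpha_j)=0$, all these products vanish. So the entries form a cascade.
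\end{proof}

\subsection{The classical types}

Let $R$ be of type $\mathsf{A}_n$, $\mathsf{B}_n$, $\mathsf{C}_n$ or $\mathsf{D}_n$. We use the coordinates $\varepsilon_k$ and the numbering $\beta_1,\ldots,\beta_n$ of the simple roots from \cite[Plates~I--IV]{Bou}. Let $K=\{k\mid\beta_k\notin\Delta_P\}$. In type $\mathsf{D}_n$ we may assume, by symmetry, that $n\in K$ whenever $n-1\in K$. For a degree $d$ we put
$$
x_0=0\quad\text{and}\quad x_k=(\varepsilon_1+\cdots+\varepsilon_k,d)\quad\text{for }k\in K\,.
$$
Thus $x_k=d_{\beta_k}$, except that $x_n=2d_{\beta_n}$ in types $\mathsf{B}_n$ and $\mathsf{D}_n$, and $x_{n-1}=d_{\beta_{n-1}}+d_{\beta_n}$ in type $\mathsf{D}_n$. In type $\mathsf{A}_n$ we add $n+1$ to $K$ and put $x_{n+1}=0$.

\begin{thm}
\label{thm:classical}
A degree $d$ belongs to $\Pi_P$ if and only if every pair $i<j$ in $K\cup\{0\}$ satisfies one of the following conditions.
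\begin{enumerate}
\item[(a)]
We have $|x_j-x_i|\leq j-i$.
\item[(b)]
The type is $\mathsf{B}_n$, or it is $\mathsf{D}_n$ and $j<n$. Moreover, $x_j-x_i=j-i+1$, the number $x_j$ is even, and $x_j\leq x_l$ for all $l\in K$ with $l>j$.
\end{enumerate}
\end{thm}

\begin{proof}
The locally long roots are the \emph{arcs} $\varepsilon_i-\varepsilon_j$ with $i<j$, and the following \emph{open roots}: $2\varepsilon_i$ in type $\mathsf{C}_n$; $\varepsilon_i+\varepsilon_j$ in types $\mathsf{B}_n$ and $\mathsf{D}_n$; and $\varepsilon_n$ in type $\mathsf{B}_n$. The coroots of the open roots are $\varepsilon_i$, $\varepsilon_i+\varepsilon_j$ and $2\varepsilon_n$. In coordinates, Definition~\ref{def:cascade} says that a set of such roots is a cascade if and only if
\begin{itemize}
\item
no two members share an index, except for \emph{twins} $\varepsilon_k\pm\varepsilon_{k+1}$;
\item
no two arcs cross, and no index of an open root lies strictly between the ends of an arc;
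\item
of any two open roots, one has all its indices smaller than those of the other.
\end{itemize}

Let $d=d(\cC)$ for a cascade $\cC$, and write $e(\cC)=\sum_kc_k\varepsilon_k$. Then $x_k=c_1+\cdots+c_k$. We have $c_k\in\{-1,0,1\}$, except that twins give $(c_k,c_{k+1})=(2,0)$ and the root $\varepsilon_n$ gives $c_n=2$. So (a) can fail only if $c_j=2$ and $x_j-x_i=j-i+1$. In that case $x_j$ is twice the number of open roots whose first index is at most $j$. These roots contribute $x_j$ to each later $x_l$, and no root contributes negatively. Hence (b) holds.

Conversely, assume the conditions. Call $j\in K$ \emph{steep} if (a) fails for some $i<j$. For $k\in K\cup\{0\}$, put $y_k=x_k-1$ if $k$ is steep, and $y_k=x_k$ otherwise. Then
$$
y_k-k=\min\{x_i-i\mid i\in K\cup\{0\},\ i\leq k\}\,.
$$
So consecutive elements $i<j$ of $K\cup\{0\}$ satisfy $y_j-y_i\leq j-i$, with equality if $j$ is steep. If $j$ is not steep, we also have $y_j-y_i\geq x_j-x_i\geq i-j$. We can therefore extend $y$ to a non-negative path with steps in $\{-1,0,1\}$, always moving towards the next prescribed value as early as possible. After the last element of $K$ the path stays constant, except that in types $\mathsf{B}_n$ and $\mathsf{D}_n$ it first goes up once if its level is odd and a step remains.

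Let $j$ be steep. Then step $j$ goes up, and $y_l\geq x_j$ for all $l\in K$ with $l>j$. Indeed, this follows from (b) if $l$ is not steep. If $l$ is steep, it follows by induction, because $y_l$ exceeds the preceding prescribed value. By construction, we then have $y_l\geq x_j$ for all $l>j$.

Match each downward step with the latest unmatched upward step before it, and take the corresponding arcs. Let $k_1<k_2<\cdots$ be the upward steps which remain unmatched, so that $k_m$ is the last step from level $m-1$ to level $m$. In type $\mathsf{A}_n$ there are none. In type $\mathsf{C}_n$, add the roots $2\varepsilon_{k_m}$. In types $\mathsf{B}_n$ and $\mathsf{D}_n$, add $\varepsilon_{k_1}+\varepsilon_{k_2}$, $\varepsilon_{k_3}+\varepsilon_{k_4}$, and so on. If $j<n$ is steep, then $\varepsilon_j+\varepsilon_{j+1}$ is among these roots because $x_j$ is even, and we add its twin. A step is left over precisely when $n$ is steep. It is then step $n$, the type is $\mathsf{B}_n$, and we add $\varepsilon_n$. The result is a cascade whose partial sums are $y_k+1$ at the steep indices and $y_k$ elsewhere. Its degree is $d$, so $d\in\Pi_P$ by \eqref{eq:inpi}.
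\end{proof}

\subsection{Examples}

\begin{ex}
\label{ex:count}
Let $P=B$. In type $\mathsf{A}_n$, Theorem~\ref{thm:classical} identifies $\Pi_B$ with the set of Motzkin paths of length $n+1$. In any type, let $N(J)$ be the number of cascades supported in $J\subseteq\Delta$, so that $\card(\Pi_B)=N(\Delta)$. For connected $J$, let $N'(J)$ count those which have a member with support $J$. By Fact~\ref{fact:top},
$$
N(J)=\sum_{I\subseteq J}\ \prod_{I'\text{ a component of }I}N'(I')\quad\text{and}\quad N'(J)=\sum_{\substack{\alpha\text{ locally long}\\ \Delta(\alpha)=J}}N(J\cap\Delta_\alpha^\circ)\,.
$$
Evaluating this recursion with the tables of roots in \cite{Bou} gives the following numbers.
$$
\begin{array}{l|rrrrr}
&\mathsf{G}_2&\mathsf{F}_4&\mathsf{E}_6&\mathsf{E}_7&\mathsf{E}_8\\ \hline
N'(\Delta)&3&25&97&479&2757\\
\card(\Pi_B)&6&49&249&970&4474\\
\card\{e\mid0\leq e\leq d_{G/B}\}&9&315&4725&181\,440&18\,243\,225
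\end{array}
$$
\end{ex}

\begin{ex}
\label{ex:nine}
One might hope that every minimal degree in a product of $n$ Schubert classes lies below a minimal degree in $\pt^{\star n}$. This already fails for $X=\mathrm{SL}_3/B$. Let $\sigma_1,\sigma_2$ and $\tau_1,\tau_2$ be the Schubert classes of codimension one and two, with $\tau_i$ the cup square of $\sigma_i$. The quantum multiplication table contains the relations
\begin{gather*}
\tau_1\star\tau_1=q_1\tau_2\,,\qquad\tau_2\star\tau_2=q_2\tau_1\,,\qquad\tau_1\star\tau_2=q_1q_2\,,\\
\tau_i\star\pt=q_1q_2\sigma_i\,,\qquad\pt\star\pt=q_1q_2(\tau_1+\tau_2)\,.
\end{gather*}
From these we compute
\begin{align*}
\pt^{\star8}&=(q_1q_2)^5\bigl(q_1(\tau_1+4\tau_2)+q_2(4\tau_1+\tau_2)+6q_1q_2\bigr)\,,\\
\pt^{\star9}&=(q_1q_2)^6\bigl(6\,\pt+q_1(\sigma_1+4\sigma_2)+q_2(4\sigma_1+\sigma_2)\bigr)\,,\\
\pt^{\star8}\star\tau_1&=(q_1q_2)^5\bigl(q_1^2\tau_2+q_1q_2(6\tau_1+4\tau_2+4q_1+q_2)\bigr)\,.
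\end{align*}
The only minimal degree in $\pt^{\star9}$ is $(6,6)$, while $(7,5)$ is a minimal degree in $\pt^{\star8}\star\tau_1$.
\end{ex}

\end{document}
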